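# Exact vortex ground states of rotating dipolar Bose–Einstein condensate mixtures in a square optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground-state vortex patterns of a rotating binary dipolar condensate in a square optical lattice with half a vortex per cell in each species. The results are proved for the full quasi-two-dimensional Gross–Pitaevskii energy, with no lattice ansatz and no Landau-level projection. They hold for equal masses and stable interactions, at every lattice depth, below a density that does not depend on the system size. For equal dipoles, let $\delta$ be the ratio of inter- to intra-species scattering lengths. The ground state consists of two interlaced square vortex lattices for $\delta<1$, is a striped or double-core crystal for $1<\delta<\delta_c$, and separates into single-species domains for $\delta>\delta_c$. We give a formula for $\delta_c$, which tends to $3-\sqrt2$ for contact interactions in a shallow lattice. The square phase is also established for unequal dipoles, and the patterns of the symmetric mixture are shown to persist in a harmonic trap.

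## 1. Introduction

A co-rotating optical lattice (OL) pins the vortices of a condensate and can change their arrangement from triangular to square [1]. In a mixture, pinning competes with the inter-species repulsion, which by itself produces interlaced lattices, stripes and sheets [2,3], and with the dipole–dipole interaction (DDI) [4].

Kumar, Tomio and Gammal [5] combined these ingredients in simulations of the coupled Gross–Pitaevskii (GP) equations. For $^{164}$Dy–$^{162}$Dy with repulsive DDI they found square lattices for $\delta\le1$, striped or double-core vortices for $1<\delta\lesssim1.2$, and domain walls beyond that. Such simulations locate the boundaries only approximately, and they cannot certify that a pattern is the global minimum.

Analytical studies of pinning have assumed that the vortices form a regular lattice. In this way Reijnders and Duine [6] obtained a checkerboard for one species at half a vortex per cell. Mink, Morais Smith and Duine [7] treated two species in the lowest Landau level at one vortex per cell, and left finer optical lattices open. Without an OL, Luo and Wei [8] recently proved the Mueller–Ho diagram within the class of lattices. The lattice assumption has been removed for a single species in the lowest Landau level, again without an OL [9].

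Here we prove that the sequence of square lattices, stripes or double cores, and domains is the true ground-state sequence at half filling and low density. The minimization is over all wave functions, including those with defects or arbitrarily long modulations. We know of no earlier proof of such a diagram for a mixture in an OL.

Some of our tools have precedents. Minimizing a quartic energy over degenerate magnetic band minima is standard in tight-binding models [10], including two-component models at half flux [11]. The oscillator representation in Lemma 1 is known; see for example [12]. Lemma 3 is modelled on pointwise bounds near the second critical field [13]. Lewin and Nam [14] proved that the constant state is a ground state at low density in the absence of rotation and lattice. Our main additions are inequalities that order the competing patterns at every depth (Lemma 2), and a reduction to one supercell that is uniform in the volume (Proposition 4).

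Section 2 sets up the model and its one-particle ground states. Section 3 gives the method and the results for symmetric, asymmetric and trapped mixtures. Section 4 summarizes them and states their limits.

## 2. Rotating binary dipolar condensate in a square optical lattice

We use the model of [5] with equal masses, in units $\hbar=m=\Omega=1$. The radial trap frequency is $\sqrt{1+\eta^2}$ and the axial one is $\lambda$. With $r^\perp=(-y,x)$, $\Pi=-i\nabla-r^\perp$ and $\rho_i=|\psi_i|^2$, the energy in the rotating frame is

$$E[\psi]=\sum_{i=1,2}\int\bar\psi_i\Big(H+\tfrac12\eta^2r^2\Big)\psi_i+\frac12\sum_{i,j}\int\rho_i\,U_{ij}\rho_j,\tag{1}$$

$$H=\tfrac12\Pi^2+V_0(\sin^2kx+\sin^2ky)-E_0 .$$

The depth $V_0>0$ is arbitrary, and $E_0$ puts the bottom of the spectrum of $H$ at zero. The operator $U_{ij}$ is the Fourier multiplier $g_{ij}+d_{ij}v(q)$. Here $d_{ij}\propto\mu_i\mu_j(3\cos^2\varphi-1)/2$ for dipole moments $\mu_i$ and polarization angle $\varphi$. With $\kappa=|q|/\sqrt{2\lambda}$,

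$$v(q)=2-3\sqrt\pi\,\kappa e^{\kappa^2}\operatorname{erfc}\kappa=-1+3\hat K(q),\qquad \hat K(q)=\frac1{\sqrt\pi}\int_{\mathbb R}\frac{t^2e^{-t^2}}{t^2+\kappa^2}\,dt .\tag{2}$$

Thus $-1<v\le2$. The function $K(r)$ is a superposition of Yukawa kernels, and it is positive, integrable and $O(|r|^{-3})$.

The vortex density is $1/\pi$. We choose the OL spacing $a=\pi/k$ so that there is half a vortex per cell, which means $a^2=\pi/2$ and $k=2a$.

The magnetic translations $(\tau_b\psi)(r)=e^{ib\cdot r^\perp}\psi(r+b)$ commute with $\Pi$ and satisfy

$$\tau_b\tau_{b'}=e^{i(b_xb'_y-b_yb'_x)}\tau_{b+b'},\qquad e^{iq\cdot r}=\tau_{q^\perp/2}\,e^{-iq^\perp\cdot\Pi/2}.\tag{3}$$

The operators $T_j=\tau_{2aj}$, $j\in\mathbb Z^2$, form a commutative group. We call a function *periodic* if they all fix it, and we call $Y=[0,2a]^2$ the supercell. On periodic functions,

$$\sigma_1=\tau_{(a,0)},\qquad\sigma_2=\tau_{(0,a)},\qquad\sigma_3=\tau_{(a,a)}=-\tau_{(-a,a)}$$

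commute with $H$ and obey the Pauli algebra. The rotation $\mathcal R$ by $90^\circ$ exchanges $\sigma_1$ with $\sigma_2$ and reverses $\sigma_3$.

Until Section 3.4 we set $\eta=0$ and work on a torus of $L\times L$ supercells, with $T_{Lj}\psi=\psi$. Integrals in (1) then mean spatial averages $\langle\cdot\rangle$, and $\|\psi\|^2=\langle|\psi|^2\rangle$. Constants $c,C>0$ never depend on $L$.

**Lemma 1.** *The kernel $\mathcal G$ of $H$ is two-dimensional and consists of even periodic functions. On functions $e^{ip\cdot r}\phi$ with $\phi$ periodic and $p\in[-k/2,k/2]^2$, one has $H\ge c|p|^2$.*

*Proof.* A supercell carries two flux quanta. For each $p$, these functions therefore form a space $L^2(\mathbb R)\otimes\mathbb C^2$, with $\Pi_x=\xi$ and $\Pi_y=-2i\partial_\xi$ acting on the first factor. Put $\theta=kp$. By (3), $H$ equals, up to a constant,

$$h(\theta)=\tfrac12\Pi^2-\tfrac12V_0\big[\cos(k\Pi_x-\theta_1)+\cos(k\Pi_y-\theta_2)\big].$$

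Let $\Lambda(\theta)$ be its lowest eigenvalue. Since $e^{ik\Pi_y}$ is a shift by $2k$, the operator $e^{-h(\theta_1,0)}$ is positivity improving. Hence $h(\theta_1,0)$ has a simple ground state $f>0$, which depends continuously on $\theta_1$. Writing a normalized ground state of $h(\theta)$ as $fz$ gives

$$\Lambda(\theta)-\Lambda(\theta_1,0)=2\int f^2|z'|^2+\frac{V_0}4\int f(\xi)f(\xi+2k)\,\big|z(\xi)-e^{-i\theta_2}z(\xi+2k)\big|^2 .$$

The harmonic term confines half the mass of $fz$ to a fixed interval $J$. On bounded intervals $f$ is bounded above and below, uniformly in $\theta_1$. The first integral controls $z(\xi+2k)-z(\xi)$ in $L^2(J)$. By the triangle inequality, the right side is at least $c|1-e^{-i\theta_2}|^2\int_J|z|^2\ge c\theta_2^2$. Rotation symmetry gives $\Lambda(\theta_1,0)=\Lambda(0,\theta_1)$, so $\Lambda(\theta)\ge\Lambda(0)+c|\theta|^2$.

Thus $\mathcal G=f\otimes\mathbb C^2$, where from now on $f$ is the positive, even ground state of $h(0)$. The inversion $r\to-r$ reverses $\Pi$ and commutes with each $\sigma_s$, so it equals $\pm$ the parity in $\xi$. The sign is $+$, because $\sum_jT_je^{-r^2/2}$ is a nonzero even function in the lowest Landau level. ∎

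A nonzero $u\in\mathcal G$ has a unit Bloch vector $m_s=\langle u,\sigma_su\rangle/\|u\|^2$. By (3),

$$|u(r)|^2=\|u\|^2\Big(w_0(r)+\sum_{s=1}^3m_sw_s(r)\Big).\tag{4}$$

The real functions $w_0,w_1,w_2,w_3$ contain the wave vectors $k(j,l)$ with $(j,l)$ respectively (even, even), (even, odd), (odd, even) and (odd, odd). Their Fourier coefficients are $\pm F(j,l)$, with sign $+$ in $w_0$, where

$$F(j,l)=\int e^{ial\xi}f(\xi+aj)f(\xi-aj)\,d\xi .\tag{5}$$

Define

$$A_s=\langle w_s^2\rangle,\qquad K_s=\langle w_s\,K*w_s\rangle,\qquad\Gamma_s^{ij}=\langle w_sU_{ij}w_s\rangle=(g_{ij}-d_{ij})A_s+3d_{ij}K_s .\tag{6}$$

By rotation symmetry, the values for $s=1$ and $s=2$ agree.

**Lemma 2.** *For every $V_0>0$ one has $A_0=2A_1+A_3$, $A_1>A_3>0$ and $K_1>K_3$.*

*Proof.* At fixed $r$, (4) is a Hermitian form in $u$ of rank at most one. Hence $w_0^2=w_1^2+w_2^2+w_3^2$, which gives the identity.

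For fixed $j$, the numbers $F(j,l)$ are the Fourier coefficients of a positive even function on a circle, namely the periodization of $f(\xi+aj)f(\xi-aj)$. The sum $\sum_l(-1)^lF(j,l)^2$ is the value of its self-convolution at half a period, so it is positive. Summing over odd $j$ gives $A_2>A_3$. By (2), the numbers $\hat K(kj,kl)$ are also the Fourier coefficients of a positive function. One more convolution gives $K_2>K_3$.

It remains to show $w_3\not\equiv0$. Poisson summation in (5) gives $w_0(0)>0$, so some $u\in\mathcal G$ has $u(0)\ne0$. Set $u_+=u+\mathcal Ru$ and $u_-=\sigma_3u_+$. Then $\mathcal Ru_\pm=\pm u_\pm$, $u_+(0)\neq0$, and $w_3$ is proportional to $\operatorname{Re}(\bar u_+u_-)$.

Suppose $w_3\equiv0$. Near the origin we then have $u_-=i\omega u_+$, where $\omega$ is real, analytic and odd under $\mathcal R$. The imaginary part of $u_+^{-1}H(\omega u_+)=0$ reads

$$\nabla\omega\cdot(\nabla\arg u_+-r^\perp)=0 .$$

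Fourfold symmetry gives $u_+/u_+(0)=1+\alpha r^2+O(r^4)$, and the equation $Hu_+=0$ at the origin makes $\alpha$ real. Hence $\nabla\arg u_+=O(r^3)$, and the lowest homogeneous term of $\omega$ must be radial. A nonzero radial term cannot be odd under $\mathcal R$. So $\omega\equiv0$, and $u_-\equiv0$ by analyticity, which is a contradiction. ∎

## 3. Ground-state vortex patterns

### 3.1. Parameter range and analytical approach

We assume that the interaction is stable. This means that for all $\rho_1,\rho_2\ge0$, on the plane and on every torus,

$$\sum_{i,j}\int\rho_iU_{ij}\rho_j\ge c\int(\rho_1+\rho_2)^2 .\tag{S}$$

Minimizers then exist by the direct method.

The function $v$ has a cusp at $q=0$. We remove it by interpolating $v$ smoothly, inside a small disc, to its minimum on that disc for repulsive DDI, or to its maximum for attractive DDI. This gives an even multiplier $W$ with the following properties:

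- $W$ has bounded first and second derivatives.
- The nonlocal part of its real-space kernel is integrable and $O(|r|^{-3})$.
- $U-W$ is positive semidefinite, supported in $|q|<k$, and as small as we wish. In particular $W$ satisfies (S).

Let $E_W$ be the energy (1) with $W$ in place of $U$. With $n_i=\|\psi_i\|^2$,

$$E[\psi]\ge E_W[\psi]+\tfrac12\sum_{i,j}(U-W)_{ij}(0)\,n_in_j,\quad\text{with equality for periodic }\psi .\tag{7}$$

**Lemma 3.** *Let $\psi$ be a finite-energy solution, on a torus or on the plane, of the GP equations of $E$ or $E_W$, with chemical potentials $\epsilon_i\le\epsilon$. If $\epsilon>0$ is small, then $\|\psi\|_\infty\le C\epsilon^{1/4}$, uniformly in $L$ and $\eta$.*

*Proof.* Regard $\psi$ as a function on the plane and use ordinary integrals. Put $\rho=\rho_1+\rho_2$ and $\ell=\epsilon^{-1/2}$. Let $\chi$ be a smooth cutoff at scale $\ell$ centred at $r_0$, and let $Z=\sup_{r_0}\int\chi^2\rho^2$. Test the equations with $\chi^2\bar\psi_i$. Since $H\ge0$,

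$$\sum_{i,j}\int\chi^2\rho_iU_{ij}\rho_j\le\int\big(\epsilon\chi^2+\tfrac12|\nabla\chi|^2\big)\rho\le C\ell^{-1}\sqrt Z .$$

By symmetrization, the left side differs from $\sum\int(\chi\rho_i)U_{ij}(\chi\rho_j)$ by at most

$$C\iint\frac{(\chi(r)-\chi(r'))^2}{|r-r'|^3}\,\rho(r)^2\,dr\,dr'\le\frac C\ell\int\frac{\rho(r)^2\,dr}{(1+|r-r_0|/\ell)^3}\le\frac{CZ}\ell .$$

Apply (S) and take the supremum over $r_0$. This gives $Z\le C\epsilon$.

Kato's inequality gives $(1-\Delta)|\psi_i|\le C(1+|\sum_jU_{ij}\rho_j|)|\psi_i|$. On every unit disc, the right side has $L^{4/3}$ norm at most $C\epsilon^{1/4}$. The Green function of $1-\Delta$ lies in $L^4$ and decays exponentially, which proves the bound. The proof for $W$ is identical. ∎

Now put $G_\epsilon[\psi]=E_W[\psi]-\sum_i\epsilon_i\|\psi_i\|^2$. Expand a two-component state as $\psi=\sum_pe^{ip\cdot r}\phi_p$, with $\phi_p$ periodic and $p\in(-k/2,k/2]^2$. Let $\phi_p^\pm$ be the even and odd parts of $\phi_p$, and set

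$$D=\sum_p\big(|p|^2\|\phi_p\|^2+\|\phi_p^-\|^2\big).$$

This vanishes exactly when $\psi$ is periodic and even.

**Proposition 4.** *There is $s_0>0$, independent of $L$, with the following property. If $\|\psi\|_\infty\le s_0$ and $|\epsilon_i|\le s_0^2$, there are periodic states $\Psi_R$, labelled by the points $R$ of the torus, such that*

$$G_\epsilon[\psi]\ge\big\langle G_\epsilon[\Psi_R]\big\rangle_R+cD,\qquad\big\langle\|\psi-\Psi_R\|^2_{L^2(R+Y)}\big\rangle_R\le CD .\tag{8}$$

*Consequently, for sufficiently small $|\epsilon_i|$, every minimizer of $G_\epsilon$ on every torus is periodic and even.*

*Proof. One-particle energy.* For periodic $\phi$ let $H_p[\phi]=\langle\phi,(H+p\cdot\Pi+p^2/2)\phi\rangle$. Split $\phi^+=\phi^0+\phi'$, where $\phi^0$ is the projection on the kernel of $H$, and put $\tilde\phi=\phi^0+\phi^-$.

Lemma 1 gives $H_p[\tilde\phi]\ge cp^2\|\tilde\phi\|^2$. The operator $\Pi$ reverses parity, and $H$ has a gap on odd periodic functions. Hence also $H_p[\tilde\phi]\ge c\|\phi^-\|^2-Cp^2\|\tilde\phi\|^2$. A convex combination of the two bounds gives $H_p[\tilde\phi]\ge c(p^2\|\tilde\phi\|^2+\|\phi^-\|^2)$. Next,

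$$H_p[\phi]=H_p[\tilde\phi]+H_0[\phi']+\tfrac12p^2\|\phi'\|^2+2\operatorname{Re}\langle p\cdot\Pi\phi',\phi^-\rangle,$$

and the gap gives $\|\Pi\phi'\|^2\le CH_0[\phi']=CH_0[\phi^+]$. By Young's inequality,

$$H_p[\phi]\ge(1-C_1p^2)H_0[\phi^+]+c\big(p^2\|\phi\|^2+\|\phi^-\|^2\big).\tag{9}$$

Fix a smooth, real, even function $\zeta$ supported in $|p|<k/4$, with $\zeta(0)=1$ and $\zeta^2\le1-C_1p^2$ on its support. Define

$$\Phi_R=\sum_p\zeta(p)e^{ip\cdot R}\phi_p,\qquad\Psi_R=\Phi_R^+ .$$

Use (9) on the support of $\zeta$ and Lemma 1 outside it. This gives

$$\langle\psi,H\psi\rangle\ge\big\langle H_0[\Psi_R]\big\rangle_R+cD .\tag{10}$$

Parseval's identity gives $0\le\|\psi_i\|^2-\langle\|\Psi_{R,i}\|^2\rangle_R\le CD$. Applied to $\psi(r)-\Psi_{r+b}(r)=\sum_pe^{ip\cdot r}(\phi_p-\zeta e^{ip\cdot b}\phi_p^+)$ with $b$ bounded, it also gives the second inequality in (8).

*Interaction energy.* Let $I$ be the quartic part of $E_W$. On functions bounded by $Cs_0$, its gradient $I'$ is Lipschitz in $L^2$ with constant $Cs_0^2$.

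For bounded $b$, the multiplier $\zeta(p)e^{ip\cdot b}$ is a combination of the $T_j$ whose coefficients decay rapidly, uniformly in $b$. Since $|\Phi_R|$ is periodic, it follows that $|\Phi_R|,|\Psi_R|\le Cs_0$. We pass from $I[\psi]$ to $\langle I[\Psi_R]\rangle_R$ in three steps, each with error $O(s_0^2D)$.

(a) Let $\tilde\psi(r)=\Phi_r(r)=\sum_jc_jT_j\psi(r)$. The $c_j$ are real and even, and they sum to one. Hence

$$\tilde\psi-\psi=-\tfrac12\sum_jc_j(T_j-1)^\dagger(T_j-1)\psi .$$

Since $T_jI'(\psi)=I'(T_j\psi)$,

$$\langle I'(\psi),\tilde\psi-\psi\rangle=-\tfrac12\sum_jc_j\langle I'(T_j\psi)-I'(\psi),\,T_j\psi-\psi\rangle .$$

This is $O(s_0^2D)$, because $\|T_j\psi-\psi\|^2\le C|j|^2D$. The Taylor remainder has the same size, so $I[\tilde\psi]-I[\psi]=O(s_0^2D)$.

(b) Write the pair of densities of $\Phi_R$ as $\rho(R,r)=\sum\rho_{q,p}e^{iq\cdot r+ip\cdot R}$, with $q\in k\mathbb Z^2$ and $|p|<k/2$. The vectors $q+p$ are distinct, so

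$$I[\tilde\psi]-\langle I[\Phi_R]\rangle_R=\tfrac12\sum_{q,p}\rho_{q,p}^\dagger\big[W(q+p)-W(q)\big]\rho_{q,p}.$$

Expand the bracket as $p\cdot\nabla W(q)+O(p^2)$. Since $\nabla W$ is odd, the linear term couples only the part of $\rho$ that is even in $r$ to the odd part $\rho^-$. Both $\nabla_R\rho$ and $\rho^-$ have mean square at most $Cs_0^2D$. The difference is therefore $O(s_0^2D)$.

(c) The function $I'(\Psi_R)$ is even, so it is orthogonal to $\Phi_R^-$. Hence $I[\Phi_R]-I[\Psi_R]=O(s_0^2\|\Phi_R^-\|^2)$, whose average is $O(s_0^2D)$.

For small $s_0$, the term $cD$ in (10) absorbs all these errors, and (8) follows. By Lemma 3, (8) applies to any minimizer of $G_\epsilon$ when the $|\epsilon_i|$ are small. Each $\Psi_R$ is a competitor, so $D=0$. ∎

### 3.2. Symmetric-dipolar mixture

Take $g_{11}=g_{22}=g>0$, $g_{12}=\delta g$ and $d_{ij}=d$, as for two dysprosium isotopes with their mass difference neglected. Assume

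$$g\min(1,\delta)>\max(d,-2d).\tag{11}$$

By (2), this implies (S) and $U_{ij}(q)\ge c>0$. Write $\Gamma_s=\Gamma_s^{11}$ and $\Gamma_*=\min(\Gamma_1,\Gamma_3)$, and define

$$\boxed{\;\delta_c=1+\frac{2\Gamma_*}{g\,(A_1+A_3)}\;}\tag{12}$$

By Lemma 2, $\delta_c>1$ at every depth. Also $\Gamma_3<\Gamma_1$ whenever $d\ge0$.

A *crystal* of density $n$ is a minimizer of $E$ among periodic states with $n_1+n_2=n$. We write $e(n)$ for its energy. Given a state $\psi$, a point $R$ is *$(t,n)$-good* if $\psi$ is within distance $t$, in $L^2(R+Y)$, of a crystal whose density is within $t$ of $n$.

**Theorem 1.** *Let $V_0>0$, assume (11), and let $\delta\ne\delta_c$. There is $n_0>0$ such that, for $0<n\le n_0$ and every $L$, the ground states with $n_1=n_2=n/2$ are as follows.*

1. *For $\delta<1$, the ground state is unique up to constant phases and exchange of the species. It is periodic and even, with $\sigma_3\psi_1=\psi_1$, $\sigma_3\psi_2=-\psi_2$ and $\psi_2=\sigma_1\psi_1$.*
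2. *For $\delta=1$, the ground states are the $U(2)$ rotations of one state with these symmetries.*
3. *For $1<\delta<\delta_c$, every ground state is periodic and even, with $\psi_2=\sigma_3\psi_1$ up to a phase. Moreover $\psi_1=\sqrt{n/2}\,(u+O(n))$ for a normalized $u\in\mathcal G$ with $m_3=0$.*
4. *For $\delta>\delta_c$, each crystal contains only one species, and it is an eigenfunction of $\sigma_3$ if $\Gamma_3<\Gamma_1$. The ground-state energy is $e(n)+O(1/L)$. For each $t>0$, all but a fraction $O(1/L)$ of the points are $(t,n)$-good.*

*One $n_0$ serves for all $\delta\le1$ close to $1$. For $n\le n_0$ and $\delta>1$ close to $1$, no state with the symmetries of case 1 is a ground state. The square phase therefore ends exactly at $\delta=1$.*

These symmetries locate the vortices. An even function with $\tau_bu=-u$ vanishes at $b/2$. In case 1, $\psi_2$ therefore vanishes on the square lattice through $(a/2,a/2)$ generated by $(a,\pm a)$. This is one checkerboard sublattice of the OL maxima, and $\psi_1$ vanishes on the other. For small $V_0$ and $n$ these zeros are simple and there are no others. Indeed, the normalized state is then $C^1$-close to a lowest-Landau-level function, which has exactly two zeros per supercell.

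In case 3 the Bloch vector lies on the equator. At $m=(-1,0,0)$, $u$ vanishes on rows with spacing $a$ along a row and $2a$ between rows, which is a striped pattern. At the equatorial state $u_-$ of Lemma 2, it has a zero of order at least two at the origin, which is a double core. The equator joins these two patterns, which were also grouped together in [5].

*Proof. Step 1: the leading-order problem.* Let $z\in\mathcal G^2$ have norm one, populations $x_i$ and Bloch vectors $m_i$. The $w_s$ have disjoint Fourier supports. By (4), twice the interaction energy of $z$ is

$$Q=\sum_{i,j}x_ix_j\Big(\Gamma_0^{ij}+\sum_{s=1}^3\Gamma_s^{ij}m_{is}m_{js}\Big).\tag{13}$$

Put

$$P=x_1m_1+x_2m_2,\quad M=x_1m_1-x_2m_2,\quad\nu=x_1-x_2,\quad\gamma=\tfrac12g(1-\delta).$$

Then $|P|^2+|M|^2=1+\nu^2$, $|P|\ge|\nu|$ and $\Gamma_s^{12}=\Gamma_s-2\gamma A_s$.

For $\delta\le1$ we write (13) as

$$Q=\Gamma_0-2\gamma A_1+\gamma(A_0+A_3)\nu^2+\gamma(A_1-A_3)(M_1^2+M_2^2)+\sum_{s=1}^3\big[\Gamma_s-\gamma(A_s+A_3)\big]P_s^2 .$$

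Each square bracket is at least $\Gamma_s^{12}>0$. The minimum therefore has $P=0$, and for $\delta<1$ it has $M=(0,0,\pm1)$.

For $\delta\ge1$ we write

$$\begin{aligned}Q&=\Gamma_0+\sum_{s=1}^3\Gamma_sP_s^2+|\gamma|(1-\nu^2)\Big(A_0+\sum_{s=1}^3A_sm_{1s}m_{2s}\Big)\\&\ge\Gamma_0+\Gamma_*|P|^2+|\gamma|(A_1+A_3)(1-\nu^2).\end{aligned}$$

If $1<\delta<\delta_c$, then $|\gamma|(A_1+A_3)<\Gamma_*$. Hence $Q\ge\min Q+c|P|^2$, and the minimizers have $P=0$ and $M_3=0$. If $\delta>\delta_c$, then $Q\ge\Gamma_0+\Gamma_*+c\,x_1x_2$, and the value $\Gamma_0+\Gamma_*$ is attained by a single species.

*Step 2: crystals at small positive density.* Write a crystal as $\sqrt n\,(\sqrt{1-\|y\|^2}\,z+y)$ with $y\perp\mathcal G^2$. Comparison with $y=0$ gives $\langle y,Hy\rangle\le Cn$, so $y$ is small in $H^1$.

The operator $H$ is invertible on the periodic functions orthogonal to $\mathcal G$. By the analytic implicit function theorem, the stationarity equation for $y$ has a unique small solution $y(z,n)=O(n)$. By uniqueness it respects all the symmetries. Crystals therefore correspond to the minimizers of a function $Q_n(z)=Q(z)+O(n)$, analytic in $(z,n,\delta)$, and

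$$e(n)=\tfrac12n^2\min_zQ_n(z).$$

Let $\delta<\delta_c$. Near $P=0$, and modulo phases, $P$ and $\hat M=M/|M|$ are analytic coordinates. The function $Q$ is even in $P$, and its Hessian in $P$ is positive near the minimizers. We may thus eliminate $P$, which becomes a unique function of $\hat M$. What remains is

$$\tilde Q_n(\hat M)=\text{const}-\gamma\big[(A_1-A_3)\hat M_3^2+O(n)\big],\tag{14}$$

with the error bounded in $C^2$.

Near $\delta=1$, formula (14) holds on the whole sphere and uniformly in $\delta$. To see this, note that at $\delta=1$ the $U(2)$ orbit of a minimizer consists of minimizers. Along the orbit, $M$ is a linear function of the spin quantization axis. This linear map is orthogonal when $P=0$, so it is invertible for small $P$. Hence $\hat M$ covers the sphere and $\tilde Q_n$ is constant at $\delta=1$. By analyticity, its nonconstant part is divisible by $\gamma$.

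We now use the symmetries to fix the minima exactly.

- For $\gamma>0$, (14) has a unique minimum near each pole. Invariance under $\sigma_3$ places it at the pole. The pole is also fixed by $\sigma_1$ combined with species exchange. This gives the symmetries of case 1.
- For $\gamma=0$, there is one minimizer, modulo phases, for each $\hat M$. These form the orbit of the state at the pole.
- For $\gamma<0$, (14) is strictly convex in $\hat M_3$ near the equator. It is even in $\hat M_3$, by $\sigma_3$ combined with species exchange. The minimizers therefore have $\hat M_3=0$ and are fixed by that symmetry.

In all three cases $n_1=n_2$.

Let $\delta>\delta_c$. Near a minimizer of $Q$ with $z_2=0$, the function $Q_n$ is even and strictly convex in $z_2$. So crystals contain one species. For one species, $Q=\Gamma_0+\Gamma_1-(\Gamma_1-\Gamma_3)m_3^2$. If $\Gamma_3<\Gamma_1$, the argument at the poles applies again.

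*Step 3: from the supercell to the torus.* We first show that $e''(n)\to\min Q>0$ as $n\to0$. For $\delta\le1$ this follows from analyticity at the pole, uniformly near $\delta=1$. For the other values we use a standard fact of subanalytic geometry [15]. If $Q_n(z)$ is real analytic in $(z,n)$ and $z$ ranges over a compact analytic manifold, then for small $n\ge0$ the minimum over $z$ is a convergent power series in $n^{1/N}$, for some integer $N$. Termwise differentiation gives the claim.

Let $\Delta_0$ be the common value of the entries of $(U-W)(0)$, chosen smaller than $\min Q$. Then $e_W(n)=e(n)-\Delta_0n^2/2$ is strictly convex on some interval $[0,n_*]$. For small $n$, set $\epsilon_1=\epsilon_2=e_W'(n)$.

By (S), a periodic state with $G_\epsilon\le0$ has density at most $Cn\le n_*$. The periodic minimizers of $G_\epsilon$ are therefore exactly the crystals of density $n$. By Proposition 4, they are the only minimizers on every torus. From (7) we obtain, for all $\psi$,

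$$E[\psi]-e'(n)\|\psi\|^2-\big[e(n)-ne'(n)\big]\ge G_\epsilon[\psi]-\min G_\epsilon\ge0 .\tag{15}$$

Taking $\|\psi\|^2=n$ proves cases 1–3. The final assertion of the theorem follows from the uniformity of (14).

Now suppose $\|\psi\|_\infty\le s_0$, and let $\beta$ be the fraction of points that are not $(t,n)$-good. Minimizing sequences on one supercell are compact in $L^2$. So, uniformly for $0\le n\le n_0$, a periodic state with $G_\epsilon$ close enough to its minimum lies within $t/2$ of a crystal whose density is within $t$ of $n$. The two inequalities (8) and Chebyshev's inequality then give

$$G_\epsilon[\psi]-\min G_\epsilon\ge c_t\,\beta,\qquad c_t>0 .\tag{16}$$

In case 4, a trial state in $\mathcal G^2$ shows that $E\le Cn^2$ for a ground state. By (S), its chemical potentials are at most $Cn$, so Lemma 3 makes (16) applicable.

Let $\Psi$ be the nonzero component of a crystal. Consider the trial state $(\Psi\cos\vartheta(x),\Psi\sin\vartheta(x))$, where $\vartheta$ passes between $0$ and $\pi/2$ in two walls of fixed width, placed so that $n_1=n_2$. Its total density is $|\Psi|^2$, so its energy is $e(n)+O(1/L)$. Equations (15) and (16) give $\beta=O(1/L)$. ∎

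**Shallow lattice, with repulsive or attractive DDI.** As $V_0\to0$, $f$ tends to a Gaussian and $F(j,l)^2\to e^{-\pi(j^2+l^2)/2}$. Let $S_e$ and $S_o$ be the sums of $e^{-\pi j^2/2}$ over even and odd $j$. Poisson summation gives $S_e+S_o=\sqrt2S_e$, so

$$A_3/A_1\to S_o/S_e=\sqrt2-1 .$$

In this limit $\Gamma_3<\Gamma_1$ holds for $d<0$ too. Indeed, $U_{11}(q)/q^2$ is then decreasing, by (2) and (11), so

$$\Gamma_3\le U_{11}(k)\sum_{j,l\text{ odd}}(j^2+l^2)e^{-\pi(j^2+l^2)/2}<0.35\,U_{11}(k)<2e^{-\pi/2}U_{11}(k)\le\Gamma_1 .$$

For both signs of the DDI, (12) therefore gives

$$\lim_{V_0\to0}\delta_c=1+(2-\sqrt2)\Big(1+\frac dg\,\bar v\Big).\tag{17}$$

Here $\bar v$ is the average of $v(kj,kl)$ over odd $j,l$, with weights $e^{-\pi(j^2+l^2)/2}$. It is very close to the value of $v$ at $|q|=\sqrt2k$, which is about $0.68$ for $\lambda=50$. Without dipoles the limit is $3-\sqrt2\approx1.586$. In such a flat trap, repulsive DDI widens the striped window and attractive DDI narrows it.

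### 3.3. Asymmetric-dipolar mixture

We now allow different dipole moments, scattering lengths and populations, as for $^{168}$Er–$^{164}$Dy with the mass difference neglected. In this subsection $\Gamma_s$ denotes the matrix $(\Gamma_s^{ij})$. Define a symmetric matrix $S$ by $S^{ii}=\Gamma_0^{ii}+\Gamma_3^{ii}$ and $S^{12}=\Gamma_0^{12}-|\Gamma_3^{12}|$.

**Theorem 2.** *Assume (S). Suppose that $\Gamma_1-\Gamma_3$ and $S$ are positive definite and that $\Gamma_3^{12}\ne0$. Fix any ratio $n_1/n_2>0$. Below a density independent of $L$, the ground state is periodic, even, and unique up to phases and the translation $\sigma_1$. Each component is an eigenfunction of $\sigma_3$. The two square vortex lattices are interlaced if $\Gamma_3^{12}>0$ and coincide if $\Gamma_3^{12}<0$.*

*For repulsive DDI, the interlaced case occurs at every $V_0>0$ whenever the matrix $(g_{ij}-d_{ij})$ is positive definite and $g_{12}>d_{12}$.*

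*Proof.* Let $m_i^\parallel=(m_{i1},m_{i2})$. Equation (13) can be written

$$Q=x^{\mathsf T}Sx+2x_1x_2\big(|\Gamma_3^{12}|+\Gamma_3^{12}\,m_1\cdot m_2\big)+\sum_{i,j}(\Gamma_1-\Gamma_3)^{ij}x_ix_j\,m_i^\parallel\cdot m_j^\parallel .$$

At fixed $x$ there are two minima. They are nondegenerate, they are exchanged by $\sigma_1$, and they have $m_1=(0,0,\pm1)$ and $m_2=-\operatorname{sgn}(\Gamma_3^{12})\,m_1$.

Repeat the reduction of Step 2 with each component normalized separately. The minima persist, and $\sigma_3$ symmetry keeps them at the poles. The minimal periodic energy $e_W(\mathbf n)$, with $\mathbf n=(n_1,n_2)$, is therefore smooth near the chosen ray. Its Hessian there tends to $S_W=S-(U-W)(0)$, which we may take positive definite.

For all compositions, the gap of $H$ gives $e_W(\mathbf n')=\frac12\mathbf n'^{\mathsf T}S_W\mathbf n'+O(|\mathbf n'|^3)$. Choose $\epsilon=\nabla e_W(\mathbf n)$. By (S) and this expansion, a periodic minimizer of $G_\epsilon$ has densities $\mathbf n+O(|\mathbf n|^{3/2})$. Local strict convexity forces them to equal $\mathbf n$. Proposition 4 and (7) prove the first part.

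Under the last hypothesis, (S) follows from (2). By (6) and Lemma 2, the matrices $\Gamma_0$, $\Gamma_3$ and $\Gamma_1-\Gamma_3$ are positive definite, and $\Gamma_3^{12}>0$. Reversing the off-diagonal sign of $\Gamma_3$ preserves positivity, so $S$ is positive definite. ∎

### 3.4. Symmetric mixture in the harmonic trap

We return to the plane, with $\eta>0$. The limit $\eta\to0$ corresponds to rotation approaching the trap frequency.

**Theorem 3.** *Under the assumptions of Theorem 1, let each species contain $\mathcal N/(2\eta^2)$ atoms, with $\mathcal N>0$ small and fixed. Define the profile $n(X)$ and the constant $\mu$ by*

$$e'(n(X))=\big(\mu-\tfrac12|X|^2\big)_+,\qquad\int n(X)\,dX=\mathcal N .$$

*Fix $t,X_0>0$. In any ground state, the points $R$ with $|\eta R|\le X_0$ that are not $(t,n(\eta R))$-good occupy an area $o(\eta^{-2})$ as $\eta\to0$. Thus all but a vanishing fraction of the cloud shows the patterns of Theorem 1.*

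*Proof.* Take a square of side $C/\eta$ that contains, with a margin, the discs $|\eta r|\le X_0$ and $|\eta r|^2\le2\mu$. Divide it into boxes made of whole supercells, with side of order $\eta^{-1/2}$ and centres $R_\alpha$. We use cutoffs that vary over layers of width $\eta^{-1/4}$.

For bounded $\psi$, the following operations change the energy by $o(\eta^{-2})$: cutting off in these layers, replacing the trap by its value at $R_\alpha$, dropping the interactions between different pieces, and closing each slightly enlarged box into a torus. This holds because the layers have vanishing relative area, the cutoff gradients tend to zero, and $K$ is integrable.

For an upper bound, put a cut-off crystal of density $n(\eta R_\alpha)$ in each box, alternating the species if $\delta>\delta_c$. Rescale each component by $1+o(1)$ to fix the atom numbers. This gives

$$E-\mu\mathcal N\eta^{-2}\le\eta^{-2}\int\big[e(n)-ne'(n)\big]dX+o(\eta^{-2}).\tag{18}$$

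The integrand is nonpositive, so by (S) the chemical potentials of a ground state are at most $C\mu$. For small $\mathcal N$, Lemma 3 gives $\|\psi\|_\infty\le s_0$.

For a lower bound, localize with a partition of unity $\chi_\infty^2+\sum_\alpha\chi_\alpha^2=1$. The exterior piece contributes a nonnegative amount, since the trap exceeds $\mu$ there. Apply (15) and (16) to each $\chi_\alpha\psi$, with $n=n(\eta R_\alpha)$ and tolerance $t/2$. The sum is at least the right side of (18) plus $c_{t/2}$ times the area in question, up to $o(\eta^{-2})$. That area is therefore $o(\eta^{-2})$. ∎

## 4. Summary and conclusions

At half a vortex per cell and low density, the symmetric dipolar mixture has three ground-state regimes at every lattice depth. Interlaced square lattices occur up to exactly $\delta=1$, for either sign of the DDI. Striped or double-core crystals follow up to the value (12), and macroscopic domains form beyond it. In the first two regimes the ground state is exactly periodic on tori of any size. This proves the sequence seen numerically in [5] in a regime where all competing states can be excluded, and it gives explicit boundaries. Theorem 2 extends the square phase to unequal dipoles, and Theorem 3 covers the trapped symmetric mixture.

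The results have definite limits. The threshold $n_0$ is independent of the volume, but we have not computed it. We have not determined which equatorial state is selected in the intermediate regime, or what happens exactly at $\delta_c$. Unequal masses and other fillings are not covered. The simulations of [5] use a finer lattice and stronger interactions, and their scattering lengths at $\varphi=0$ lie outside (11). Their boundary near $\delta=1.2$ is therefore not a value of (12).
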